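\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\tg}{\widetilde g}
\newcommand{\tD}{\widetilde\Delta}
\newcommand{\Ric}{\operatorname{Ric}}

\title[A short proof of generic strong regularity]
{A Short Proof of Generic Strong Regularity\\
for the Branson--Gover Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C18, 58J50, 58A10}
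\keywords{Branson--Gover operators, conformal harmonics, generic metrics,
ambient metric}

\begin{document}

\begin{abstract}
Chen, Kao and Lien proved that on a closed manifold of dimension
\(2N\ge4\) the Branson--Gover detour operators are strongly regular for an
open dense set of Riemannian metrics. We give a shorter proof of the full
theorem. Their argument evaluates the symbol of a second metric variation
on an arbitrary \(k\)-form. We show by a symmetry argument that it suffices
to consider coordinate forms transverse to the frequency. On three such
forms, a second difference of the symbol is a sum of positive terms.
\end{abstract}

\maketitle

\section{Introduction}

The conformal harmonic forms of Branson and Gover \cite{BG} are a
conformally invariant substitute for harmonic forms in even dimensions.
They were conjectured to represent all de Rham classes below the middle
degree for a generic metric; see \cite[Conjecture 3.3]{CG}. Chen, Kao and
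Lien \cite{CKL} recently proved this by showing that strong regularity is
generic. This paper gives a simpler proof of their theorem.

Throughout, \(M\) is a closed smooth manifold of dimension \(n=2N\ge4\),
and \(\Om^r\) is its space of smooth real \(r\)-forms. For a metric \(g\)
and \(1\le k<N\), let \(\delta_g\) be the codifferential and \(Q_{k,g}\)
the Branson--Gover operator on closed \(k\)-forms, recalled in
\eqref{eq:Q}. The metric is called \emph{strongly regular in degree}
\(k-1\) when \(\ker(\delta_gQ_{k,g}d)=\ker d\) in \(\Om^{k-1}\).

\begin{theorem}[{\cite[Theorem 1.1]{CKL}}]\label{thm:main}
Let \(\mathcal U\) be the set of smooth Riemannian metrics \(g\) on \(M\)
such that
\[
 \ker(\delta_gQ_{k,g}d)=\ker d\qquad\text{for all }1\le k<N.
\]
Then \(\mathcal U\) is open and dense in the \(C^\infty\) topology.
\end{theorem}

The next two consequences are also due to Chen, Kao and Lien.

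\begin{corollary}\label{cor:harmonic}
If \(g\in\mathcal U\) and \(1\le k<N\), each class in
\(H^k_{\mathrm{dR}}(M;\R)\) contains exactly one form \(e\) with
\(\delta_gQ_{k,g}e=0\).
\end{corollary}

\begin{corollary}\label{cor:conformal}
The set \(\mathcal U\) has open dense image in the space of conformal
classes, and in the quotient of that space by the diffeomorphisms isotopic
to the identity. For connected \(M\) and \(g\in\mathcal U\), the critical
GJMS operator annihilates only the constants.
\end{corollary}

Before \cite{CKL}, the existence of conformal harmonic representatives was
known for conformally Einstein metrics, by Gover and \v Silhan \cite{GS},
and for nonnegative \(Q_{k,g}\), by Aubry and Guillarmou
\cite[Proposition 1.4]{AG}. Generic invertibility of the Yamabe operator
is proved in \cite{GHJL}. The introduction of \cite{CKL} gives more
history, including Singer's work in dimension four and the conjecture of
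Canzani, Gover, Jakobson and Ponge answered by
Corollary~\ref{cor:conformal}.

\subsection*{Proof strategy}
We start as in \cite{CKL}. If density fails, the space of exact conformal
harmonic \(k\)-forms has constant positive dimension on an open set of
metrics. A second variation then vanishes, and its principal symbol
imposes quadratic equations on the value \(e(p)\) of any such form at any
point. Section~\ref{sec:elliptic} reproves what we need of this.

In \cite{CKL} these equations are shown to have no nonzero solution. That
requires the exact values of five coefficients, which are found by solving
the Einstein equations to second order in the perturbation and summing two
inhomogeneous recurrences. It also requires an averaging and divisibility
argument for \(k\ge3\), and separate arguments for \(k=1\) and \(k=2\).

The new step here is to vary \(e(p)\). Perturbing the metric moves this
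value, and symmetry alone gives enough information about the motion to
prove the following: a quadratic form that vanishes on all the values
\(e(p)\) also vanishes on every coordinate form \(dx^I\)
(Proposition~\ref{prop:coordinate}). So it suffices to find one coordinate
form that violates one of the equations. Section~\ref{sec:model} states
this fact, and Section~\ref{sec:calculations} proves it. Only the
linearized Einstein equation has to be solved, and only the signs of the
Taylor coefficients of its solution matter. The proof is the same for all
\(k\) and \(N\).

\section*{AI usage statement}

This paper, including its proofs, was written by the AI model Claude.

\section{Preliminaries}

\subsection{Notation}

Fix \(k\) with \(1\le k<N\), put \(m=N-k\ge1\), and write
\[
 Q_g=Q_{k,g},\qquad L_g=\delta_gQ_gd,\qquad
 K_g=d(\ker L_g),\qquad \nu(g)=\dim K_g .
\]
Strong regularity in degree \(k-1\) means \(\nu(g)=0\). For closed
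\(k\)-forms put \(q_g(e,e')=(Q_ge,e')_g\), where \((\cdot,\cdot)_g\) is
the \(L^2\) product.

Let \(\Lambda^k=\Lambda^k(\R^n)^*\), with orthonormal basis \(dx^I\)
indexed by the \(k\)-element subsets of \(\{1,\dots,n\}\). We identify
symmetric two-tensors with endomorphisms and let them act on forms by
\[
 (H^\sharp v)(X_1,\dots,X_k)=\sum_i v(X_1,\dots,HX_i,\dots,X_k).
\]
Principal symbols follow the convention \(\partial_j\mapsto i\xi_j\). We
use the standard calculus of classical pseudodifferential operators on a
closed manifold \cite{Shubin}. In particular, the inverse of an invertible
elliptic operator belongs to the calculus and has the inverse principal
symbol.

\subsection{The ambient definition}

The Fefferman--Graham ambient metric of \(g\) is
\[
 \tg=2\rho\,dt^2+2t\,dt\,d\rho+t^2g_\rho,\qquad g_\rho|_{\rho=0}=g,
\]
defined near \(\rho=0\) in \(\R_+\times M\times\R\). It satisfies
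\begin{equation}\label{eq:ricci}
 \Ric(\tg)=O(\rho^{N-1}).
\end{equation}
The Taylor coefficients of \(g_\rho\) of order less than \(N\), and the
trace of the coefficient of order \(N\), are natural tensors of \(g\). The
rest is free \cite[Theorem 2.9 and Chapter 3]{FG}. We set the free part
equal to zero, so that \(g_\rho\) depends smoothly on \(g\) and is
invariant under its isometries.

Let \(\tD\) be the Hodge Laplacian of \(\tg\). For a closed \(k\)-form
\(e\), pulled back to the ambient space,
\begin{equation}\label{eq:Q}
 Q_ge=\iota_{\partial_\rho}\iota_{\partial_t}\,
      \tD^m(t\,dt\wedge d\rho\wedge e)\big|_{t=1,\ \rho=0}.
\end{equation}
This is the definition used in \cite{CKL}, after the substitution
\(\rho\mapsto-\rho\). It is a nonzero constant multiple of the operator in
\cite[(45)]{BG}; see \cite[Section 6]{AG}. We use three properties proved
by Branson and Gover \cite[(3) and Theorem 2.8]{BG}.
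\begin{enumerate}
\item[(Q1)] \(Q_g\) is given by a universal polynomial formula in \(g\),
\(g^{-1}\), the Levi-Civita connection and its curvature, and
\(Q_{a^2g}=a^{-2m}Q_g\) for constants \(a>0\).
\item[(Q2)] The bilinear form \(q_g\) is symmetric.
\item[(Q3)] \(L_g=c\,(\delta_gd)^{m+1}\) plus terms of lower order, where
\(c\ne0\) depends only on \(n\) and \(k\).
\end{enumerate}

\section{Elliptic theory at constant nullity}\label{sec:elliptic}

This section is a streamlined version of \cite[Sections 3 and 5.1]{CKL}.
Fix a metric \(g\), and for any metric \(\gamma\) set
\[
 Z_\gamma=\{\alpha\in\Om^{k-1}:L_\gamma\alpha=0,\ \delta_g\alpha=0\}.
\]
By Hodge theory, \(d\) maps \(Z_\gamma\) onto \(K_\gamma\), and its kernel
is the space of \(g\)-harmonic \((k-1)\)-forms. Hence
\(\dim Z_\gamma=\nu(\gamma)+b_{k-1}(M)\).

By (Q2) and (Q3), the operator \(L_g+c(d\delta_g)^{m+1}\) is formally
self-adjoint with principal symbol \(c|\xi|^{2m+2}\). Its two summands
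have orthogonal ranges, so its kernel is \(Z_g\), which is therefore
finite-dimensional. Let \(\Pi\) be the orthogonal projection onto \(Z_g\),
and put
\[
 \cA_\gamma=L_\gamma+c(d\delta_g)^{m+1}+\Pi .
\]
Then \(\cA_g:H^{s+2m+2}\to H^s\) is invertible for every \(s\ge0\), and
\(\cA_g^{-1}\) is a pseudodifferential operator with principal symbol
\(c^{-1}|\xi|^{-2m-2}\).

\begin{lemma}\label{lem:nullity}
For \(\gamma\) near \(g\) we have \(\nu(\gamma)\le\nu(g)<\infty\). If
\(\nu(\gamma)=\nu(g)\), then \(Z_\gamma=\cA_\gamma^{-1}Z_g\).
\end{lemma}

\begin{proof}
By (Q1), the operator \(\cA_\gamma:H^{2m+2}\to L^2\) depends continuously
on \(\gamma\), so it is invertible near \(g\). It agrees with \(\Pi\) on
\(Z_\gamma\), so it maps \(Z_\gamma\) injectively into \(Z_g\). Now
compare dimensions.
\end{proof}

\subsection{Metric variations}

Let \(e\) be a closed \(k\)-form. Define differential operators \(\cF_e\)
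and \(P_e\), acting on symmetric two-tensors \(h\), by
\[
 \cF_eh=\frac{d}{d\eps}\Big|_0\delta_{g+\eps h}Q_{g+\eps h}e,\qquad
 (P_eh,h)_g=\frac12\frac{d^2}{d\eps^2}\Big|_0q_{g+\eps h}(e,e).
\]
Here \(P_e\) is the formally self-adjoint operator obtained by integration
by parts. Put \(S_e=-\cA_g^{-1}\cF_e\).

\begin{lemma}\label{lem:variation}
Suppose that \(\nu\) is constant near \(g\), and let \(e\in K_g\). For
every \(h\) and small \(\eps\) there are forms
\(e_\eps\in K_{g+\eps h}\) with
\begin{equation}\label{eq:motion}
 e_\eps=e+\eps\,dS_eh+O(\eps^2)\quad\text{in }C^\infty .
\end{equation}
Moreover,
\begin{equation}\label{eq:hessian}
 P_e=S_e^*L_gS_e .
\end{equation}
\end{lemma}

\begin{proof}
Write \(e=d\alpha\) with \(\alpha\in Z_g\), and put
\(\alpha_\eps=\cA_{g+\eps h}^{-1}\alpha\). This form lies in
\(Z_{g+\eps h}\) by Lemma~\ref{lem:nullity}. In each Sobolev norm it is
smooth in \(\eps\) near \(0\), and \(\alpha_0=\alpha\). Differentiating
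\(\cA_{g+\eps h}\alpha_\eps=\alpha\) shows that its derivative at \(0\) is
\(S_eh\). So \(e_\eps=d\alpha_\eps\) satisfies \eqref{eq:motion}.

The form \(e_\eps\) is \(q_{g+\eps h}\)-orthogonal to all exact forms,
including \(e\) and \(e_\eps\). Therefore
\[
 q_{g+\eps h}(e,e)=q_{g+\eps h}(e_\eps-e,e_\eps-e)
 =\eps^2(L_gS_eh,S_eh)_g+O(\eps^3),
\]
and \eqref{eq:hessian} follows by polarization.
\end{proof}

\subsection{Principal symbols}

Let \(g_E\) be the standard flat metric on \(\T^n=(\R/2\pi\mathbb Z)^n\).
From now on \(\xi\) denotes a unit covector on \(\R^n\) and \(H\) a real
symmetric \(n\times n\) matrix.

\begin{lemma}\label{lem:symbols}
The operators \(\cF_e\) and \(P_e\) have orders at most \(2m+1\) and
\(2m\). There are universal real linear maps
\(B_{\xi,H}:\Lambda^k\to\Lambda^{k-1}\) and real quadratic forms
\(p_{\xi,H}\) on \(\Lambda^k\) with the following properties.
\begin{enumerate}
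\item[(a)] If \(e\) has value \(v\in\Lambda^k\) in an orthonormal frame at
some point, then in that frame
\[
 \sigma_{2m+1}(\cF_e)(\xi)H=iB_{\xi,H}v,\qquad
 \langle\sigma_{2m}(P_e)(\xi)H,H\rangle=p_{\xi,H}(v).
\]
\item[(b)] The map \((\xi,H,v)\mapsto B_{\xi,H}v\) is \(O(n)\)-equivariant
and odd in \(\xi\).
\item[(c)] If \(\gamma_\eps=g_E+\eps H\cos x^n+O(\eps^2)\) is a smooth
path of metrics on \(\T^n\) and \(v\) is a constant \(k\)-form, then
\[
 q_{\gamma_\eps}(v,v)
 =\eps^2\,p_{dx^n,H}(v)\int_{\T^n}\cos^2x^n+O(\eps^3).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A natural monomial from \(k\)-forms to \(k\)-forms that contains \(w\)
derivatives, curvature counting as two, scales by \(a^{-w}\) under
\(g\mapsto a^2g\). So by (Q1), the coordinate components of \(Q_ge\) are
universal finite sums of terms
\[
 C(g)\,\partial^{\beta_1}g\cdots\partial^{\beta_r}g\;\partial^{\beta_0}e,
 \qquad |\beta_0|+\dots+|\beta_r|=2m,
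\]
with \(C\) smooth. The density \(\langle Q_ge,e\rangle_g\,dV_g\) has the
same form with one more factor \(e\), and \(\delta_gQ_ge\) has the same
form with \(2m+1\) derivatives.

Replace \(g\) by \(g+\eps h\) and differentiate in \(\eps\). The principal
symbols come from the terms in which all derivatives fall on \(h\). The
coefficients of these terms contain only undifferentiated \(g\) and \(e\).
They are linear in \(e\) for \(\cF_e\) and quadratic in \(e\) for \(P_e\).
Choosing coordinates that induce the given frame at the point proves (a).
The symbol of \(\cF_e\) is a homogeneous polynomial of odd degree, and (a)
holds in every orthonormal frame. This gives (b).

For \(g=g_E\) and \(e=v\), all other terms vanish and the coefficients are
constant. Since \(m\ge1\), the function \(\gamma\mapsto q_\gamma(v,v)\)
vanishes at \(g_E\). So does its differential, which is the integral of a
derivative. The \(O(\eps^2)\) part of the path therefore contributes only
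\(O(\eps^3)\). Finally, \(P_v\) has constant coefficients and is
homogeneous of order \(2m\), which gives (c).
\end{proof}

By (a), the operator \(dS_e\) has order zero and principal symbol
\begin{equation}\label{eq:R}
 \sigma_0(dS_e)(\xi)H=R_{\xi,H}v,\qquad
 R_{\xi,H}v:=c^{-1}\,\xi\wedge B_{\xi,H}v .
\end{equation}
We will not compute \(R_{\xi,H}\). The following property is enough.

\begin{lemma}\label{lem:diagonal}
If \(H\) is diagonal, then \(R_{dx^j,H}\) is diagonal in the basis
\(dx^I\), and \(R_{dx^j,H}\,dx^I=0\) whenever \(j\notin I\).
\end{lemma}

\begin{proof}
Each coordinate reflection fixes \(H\) and sends \(dx^j\) to
\(\pm dx^j\). By Lemma~\ref{lem:symbols}(b), \(R_{\xi,H}\) is equivariant
and even in \(\xi\), so \(R_{dx^j,H}\) commutes with these reflections.
The forms \(dx^I\) transform by distinct characters of the group they
generate, so each \(dx^I\) is an eigenvector. If \(j\notin I\) the
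eigenvalue is zero, because the range of \(R_{dx^j,H}\) lies in
\(dx^j\wedge\Lambda^{k-1}\).
\end{proof}

\section{The periodic model}\label{sec:model}

As in \cite{CKL}, we test the symbol on diagonal metrics on \(\T^n\) that
depend on one variable. For a coordinate form transverse to that variable,
the pairing has a closed expression.

\begin{proposition}\label{prop:pairing}
Let \(g\) be a diagonal metric on \(\T^n\) whose coefficients depend only
on \(x^n\). If \(|I|=k\) and \(n\notin I\), then
\[
 q_g(dx^I,dx^I)=2^m\,m!\;\partial_\rho^m\big|_{\rho=0}
     \int_{\T^n}|dx^I|_{g_\rho}^2\,dV_{g_\rho}.
\]
\end{proposition}

This is an analogue of the Graham--Zworski formula for the total
\(Q\)-curvature as a coefficient in the volume expansion \cite{GZ}. We use
it only to obtain the next statement.

\begin{proposition}\label{prop:nonzero}
Let \(H=\operatorname{diag}(2,-2,0,\dots,0)\). There is a \(k\)-element
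set \(I\) with \(n\notin I\) and \(p_{dx^n,H}(dx^I)\ne0\).
\end{proposition}

Both propositions are proved in Section~\ref{sec:calculations}.

\section{Reduction to coordinate forms and generic strong regularity}

\subsection{Quadratic equations for the values of kernel elements}
\label{subsec:values}

Suppose that \(\nu\) is constant and positive on a nonempty open set
\(\cO\) of metrics. Let \(V\subset\Lambda^k\) be the set of all values
\(e(p)\), for \(g\in\cO\), \(e\in K_g\) and \(p\in M\), written in all
\(g\)-orthonormal frames at \(p\). This set is \(O(n)\)-invariant and
contains a nonzero form. Let \(\cI\) be the vector space of real quadratic
forms on \(\Lambda^k\) that vanish on \(V\). Put
\[
 D_{\xi,H}=R_{\xi,H}-\tfrac12H^\sharp\in\operatorname{End}\Lambda^k .
\]

\begin{lemma}\label{lem:invariance}
If \(f\in\cI\) and \(D\) is a linear combination of the maps
\(D_{\xi,H}\), then \(f\circ\exp D\in\cI\).
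\end{lemma}

\begin{proof}
Let \(v\in V\) arise from \(g\), \(e\) and a frame at \(p\). Extend this
frame to a local \(g\)-orthonormal frame \((X_i)\). For any \(h\), the
frame \((1+\eps h)^{-1/2}X_i\) is orthonormal for \(g+\eps h\). The
components of the form \(e_\eps\) of Lemma~\ref{lem:variation} in the new
frame are those of
\[
 e+\eps\bigl(dS_eh-\tfrac12h^\sharp e\bigr)+O(\eps^2)
\]
in the old one. For small \(\eps\) they lie in \(V\), so \(f\) vanishes on
them. Differentiating in \(\eps\) gives
\[
 df_e\bigl(dS_eh-\tfrac12h^\sharp e\bigr)=0
\]
on the domain of the frame, for every \(h\). After multiplication by a
cutoff equal to one near \(p\), the left side is a pseudodifferential
operator of order zero applied to \(h\). Its principal symbol must vanish.
By \eqref{eq:R}, this says that \(df_v(D_{\xi,H}v)=0\) for all \(\xi\) and
\(H\).

Thus the linear operator \((\partial_Df)(v)=df_v(Dv)\) preserves the
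finite-dimensional space \(\cI\). So does its exponential, which is
\(f\mapsto f\circ\exp D\).
\end{proof}

We now pass to the limit along a one-parameter group, a standard device in
invariant theory.

\begin{proposition}\label{prop:coordinate}
Every \(f\in\cI\) vanishes on every coordinate form \(dx^I\).
\end{proposition}

\begin{proof}
Let \(D_{jl}=D_{dx^j,H}\) with \(H=dx^l\otimes dx^l\). By
Lemma~\ref{lem:diagonal}, all these maps are diagonal in the basis
\(dx^I\). Given distinct \(k\)-element sets \(I\) and \(J\), choose
\(l\in I\setminus J\) and \(j\notin I\cup J\). The second choice is
possible because \(2k<n\). The same lemma gives
\[
 D_{jl}\,dx^I=-\tfrac12dx^I,\qquad D_{jl}\,dx^J=0 .
\]
Hence a generic linear combination \(D\) of the \(D_{jl}\) has distinct
eigenvalues \(\theta_I\) on the forms \(dx^I\).

Take \(0\ne v=\sum_Jv_J\,dx^J\) in \(V\), and let \(I\) maximize
\(\theta_I\) subject to \(v_I\ne0\). For \(f\in\cI\),
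Lemma~\ref{lem:invariance} gives
\[
 0=f\bigl(\exp(s(D-\theta_I))v\bigr)\longrightarrow v_I^2\,f(dx^I)
 \qquad(s\to+\infty).
\]
So all elements of \(\cI\) vanish on this \(dx^I\). Since \(\cI\) is
invariant under permutations of the coordinates, they vanish on the other
coordinate forms too.
\end{proof}

\subsection{Proofs of the theorem and its corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are finitely many degrees, so we may fix \(k\). The set
\(\{\nu=0\}\) is open by Lemma~\ref{lem:nullity}. Suppose that it misses a
nonempty open set of metrics, and choose a metric that minimizes \(\nu\)
on that set. By the same lemma, \(\nu\) is constant and positive on an
open neighborhood \(\cO\) of this metric. Define \(\cI\) as in
Section~\ref{subsec:values}.

Take principal symbols in \eqref{eq:hessian}, for all \(g\in\cO\) and
\(e\in K_g\). By (Q3), Lemma~\ref{lem:symbols}(a) and \eqref{eq:R}, the
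quadratic form
\[
 v\longmapsto p_{\xi,H}(v)-c\,|R_{\xi,H}v|^2
\]
belongs to \(\cI\). By Proposition~\ref{prop:coordinate}, it vanishes on
every \(dx^I\). Now take \(\xi=dx^n\), and take \(H\) and \(I\) from
Proposition~\ref{prop:nonzero}. The first term is then nonzero, while the
second is zero by Lemma~\ref{lem:diagonal}. This contradiction proves
density.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:harmonic}]
Let \(\omega\) be a closed \(k\)-form. Since \(\nu(g)=0\), the space
\(Z_g\) consists of the harmonic forms. So \(\cA_g\) preserves the three
summands of the Hodge decomposition and equals \(L_g\) on coexact forms.
Hence \(L_g\alpha=-\delta_gQ_g\omega\) has a solution, and
\(e=\omega+d\alpha\) is the required representative. Two such
representatives differ by an element of \(K_g=0\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conformal}]
The operator \(L_g\) is natural and its kernel is conformally invariant.
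For \(k=1\) it is a nonzero multiple of the critical GJMS operator
\cite[Theorems 2.1 and 2.8]{BG}, which gives the last assertion. The first
follows because \(\mathcal U\) is saturated for both quotient maps, and a
quotient map sends saturated open dense sets to open dense sets.
\end{proof}

\section{Calculations on the torus}\label{sec:calculations}

Write \(x=x^n\), and let \(g\) be a diagonal metric on \(\T^n\) that
depends only on \(x\). Translations and reflections of
\(x^1,\dots,x^{n-1}\) preserve \(g\), hence also \(g_\rho\). Thus
\[
 g_\rho=\sum_{a=1}^nu_a(\rho,x)^2\,(dx^a)^2,\qquad u_a>0 .
\]
For \(I\subset\{1,\dots,n-1\}\) put
\[
 \mu_I=u_1\cdots u_n\prod_{a\in I}u_a^{-2},
\]
the coordinate density of \(|dx^I|^2_{g_\rho}dV_{g_\rho}\). Primes denote
\(\rho\)-derivatives, and integrals are over \(\T^n\) with Lebesgue
measure.

\subsection{The ambient Laplacian}

Let \(\mu=\mu_I\) and \(\ell=N-|I|\). We will use both \(|I|=k\) and
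\(I=\varnothing\). For a function \(f(t,\rho,x)\), the coordinate
divergence formula shows that \(f\,dx^I\) is coclosed for \(\tg\), and
that
\[
 \tD(f\,dx^I)=(\Delta_If)\,dx^I,\qquad
 \Delta_If=-w^{-1}\partial_i\bigl(w\,\tg^{ij}\partial_jf\bigr).
\]
Here \(i,j\) range over \(t,\rho,x\), and
\(w=|\det\tg|^{1/2}\,|dx^I|^2_{\tg}=t^{2\ell+1}\mu\). The nonzero entries
\(\tg^{ij}\) are
\[
 \tg^{t\rho}=\tg^{\rho t}=t^{-1},\qquad
 \tg^{\rho\rho}=-2\rho t^{-2},\qquad \tg^{xx}=(tu_n)^{-2}.
\]
Substitution gives \(\Delta_I\log t=-t^{-2}\mu'/\mu\) and, for
\(\psi=\psi(\rho,x)\),
\begin{equation}\label{eq:laplacian}
 \begin{aligned}
 t^{2s+2}\mu\,\Delta_I(t^{-2s}\psi)
 ={}&2s(\mu\psi)'+2(\rho\mu\psi')'-2(\ell-s)\mu\psi'\\
    &-\partial_x(\mu u_n^{-2}\partial_x\psi).
 \end{aligned}
\end{equation}

\subsection{The pairing formula}

The first step below uses a commutation rule from the ambient calculus of
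\cite{BG}. Its outcome \eqref{eq:Qmodel} is a version of the
Fefferman--Hirachi formula for \(Q\)-curvature \cite{FH}.

\begin{proof}[Proof of Proposition~\ref{prop:pairing}]
The function \(z=\rho t^2\) has gradient \(T=t\partial_t\). Since
\(\mathcal L_T\tg=2\tg\), it follows that
\(\widetilde\nabla T=\operatorname{Id}\). For an ambient \(r\)-form
\(\omega\), the Weitzenb\"ock formula and the identity
\(\widetilde\nabla_T\omega=(\mathcal L_T-r)\omega\) give
\[
 \tD(z\omega)=z\tD\omega-2(\mathcal L_T-r)\omega-(n+2)\omega .
\]
If \(\omega\) is closed, applying \(d\) yields
\(\tD(dz\wedge\omega)=dz\wedge\tD\omega\).

Write \(\Delta_I^s\log t=t^{-2s}\psi_s(\rho,x)\) for \(s\ge1\). Since
\(t\,dt\wedge d\rho=-dz\wedge d\log t\), the rule just proved gives
\[
 \tD^m(t\,dt\wedge d\rho\wedge dx^I)
 =-dz\wedge d\bigl(t^{-2m}\psi_m\,dx^I\bigr).
\]
At \(t=1\), \(\rho=0\) we have \(dz=d\rho\), so \eqref{eq:Q} becomes
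\begin{equation}\label{eq:Qmodel}
 Q_g\,dx^I=-2m\,\psi_m|_{\rho=0}\;dx^I .
\end{equation}

For \(1\le s\le m\) put
\(y_s=\partial_\rho^{m-s}|_{\rho=0}\int\mu\psi_s\). Then
\(y_1=-\partial_\rho^m|_{\rho=0}\int\mu\), because \(\mu\psi_1=-\mu'\).
For \(s<m\), take \(\psi=\psi_s\) and \(\ell=m\) in \eqref{eq:laplacian},
so that the left side is \(\mu\psi_{s+1}\). Integrate, and apply
\(\partial_\rho^{m-s-1}\) at \(\rho=0\). The last term integrates to zero.
The second and third terms cancel, since
\[
 \partial_\rho^{m-s}(\rho\mu\psi')
 =(m-s)\,\partial_\rho^{m-s-1}(\mu\psi')\qquad\text{at }\rho=0 .
\]
What remains is \(y_{s+1}=2s\,y_s\). By \eqref{eq:Qmodel},
\[
 q_g(dx^I,dx^I)=-2m\,y_m=-2^mm!\,y_1. \qedhere
\]
\end{proof}

\subsection{A positive second difference}

\begin{proof}[Proof of Proposition~\ref{prop:nonzero}]
Apply the preceding notation to
\[
 \gamma_\eps=\exp(2\eps\cos x)(dx^1)^2+\exp(-2\eps\cos x)(dx^2)^2
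             +\sum_{a=3}^n(dx^a)^2 .
\]
For each \(a<n\), the ambient metric is a warped product with
one-dimensional fiber \(x^a\) and warping function \(tu_a\). The Ricci
formula for warped products \cite[Corollary 7.43]{ONeill} reads
\[
 \Ric(\tg)(\partial_a,\partial_a)=(tu_a)^2\,\tD\log(tu_a).
\]
By \eqref{eq:ricci}, both \(\phi=\log(u_1/u_3)\) and \(\log(u_3/u_2)\)
therefore solve
\begin{equation}\label{eq:harmonic}
 \tD\phi=O(\rho^{N-1}),\qquad \phi|_{\rho=0}=\eps\cos x .
\end{equation}
As in \cite{GJMS}, such a function of \((\rho,x)\) is unique modulo
\(\rho^N\). Indeed, by \eqref{eq:laplacian} with \(s=0\) and \(\ell=N\),
the operator \(t^2\tD\) sends \(\rho^j\eta(x)+O(\rho^{j+1})\) to
\(2j(j-N)\rho^{j-1}\eta(x)+O(\rho^j)\), and the factor \(2j(j-N)\) is
nonzero for \(0<j<N\). Thus \(\log(u_3/u_2)=\phi+O(\rho^N)\).

For \(a=1,2,3\) let \(I_a=\{a\}\cup\{i:4\le i\le k+2\}\). These sets have
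\(k\) elements, and they omit \(n\) because \(k+2\le N+1<n\). By the
definition of \(\mu_I\),
\begin{equation}\label{eq:difference}
 \mu_{I_1}+\mu_{I_2}-2\mu_{I_3}=4\mu_{I_3}\sinh^2\phi+O(\rho^N).
\end{equation}

At \(\eps=0\) every \(u_a\) equals \(1\), so \(\mu_{I_3}=1\) and
\(\phi=0\). Let \(\phi_j(x)\) be the coefficient of \(\eps\rho^j\) in
\(\phi\). Differentiating \eqref{eq:harmonic} at \(\eps=0\) and using
\eqref{eq:laplacian} gives
\[
 \phi_0=\cos x,\qquad
 2j(j-N)\phi_j=\partial_x^2\phi_{j-1}\quad(0<j<N).
\]
Hence \(\phi_j=\kappa_j\cos x\) for \(j<N\), where
\[
 \kappa_0=1,\qquad \kappa_j=\frac{\kappa_{j-1}}{2j(N-j)}>0 .
\]
Since \(m<N\), the coefficient of \(\eps^2\rho^m\) in
\eqref{eq:difference} is \(4\cos^2x\sum_{j=0}^m\kappa_j\kappa_{m-j}\).
Write \(p=p_{dx^n,H}\). Proposition~\ref{prop:pairing} and
Lemma~\ref{lem:symbols}(c) now give
\begin{equation}\label{eq:positive}
 p(dx^{I_1})+p(dx^{I_2})-2p(dx^{I_3})
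 =2^{m+2}(m!)^2\sum_{j=0}^m\kappa_j\kappa_{m-j}>0 .
\end{equation}
So at least one of the three values is nonzero.
\end{proof}

\subsection{A check}

The following comparison is not used in the proof. The right side of
\eqref{eq:positive} equals \(8/k\) when \(m=1\), and \(12\) when
\((N,k)=(3,1)\). The full Hessian formula of \cite[Proposition 4.1]{CKL}
gives the same two values.

\end{document}
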